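\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,breaklinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}

\begin{document}
\title{Tight Euler Tours in Hypergraphs and Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{$t$-tight Euler tour}, or \emph{universal cycle of rank $t$}, in a hypergraph is a cyclic sequence of vertices together with a bijection that matches each window of $t$ consecutive (distinct) vertices to an edge containing it. We prove that for each $t\geq2$, all but finitely many $t$-$(n,k,\lambda)$ designs with $t<k<n$ have such a tour, whatever their block size and index. In particular, every Steiner system $S(t,k,n)$ with $t<k<n$ and $n$ large in terms of $t$ can be written as a de Bruijn-type cycle with one symbol per block. The rank $t$ is the largest possible for a Steiner system. The earlier general results for these designs have rank two.

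The main step is a minimum degree theorem. An $n$-vertex hypergraph with edge sizes between $t+1$ and $k$ has a spanning $t$-tight Euler tour if every $t$-set lies in an edge and $n\geq C_tk^t$, and more generally if its $t$-shadow has minimum codegree at least $n/2+C_tk^t$. The order $k^t$ in the first condition and the term $n/2$ in the second are best possible, and no divisibility condition is needed. The case $t=2$ removes the restriction on the index from a theorem of Bahmanian and Shan on pairwise balanced designs.
\end{abstract}
\subjclass[2020]{05C65, 05C45, 05B05, 05D40}
\keywords{Euler tour, universal cycle, $t$-design, Steiner system, Gray code, local lemma, discrepancy}
\maketitle

\section{Introduction}
A de Bruijn cycle lists all strings of a given length at the cost of one symbol per string. Chung, Diaconis, and Graham \cite{CDG} asked which other families can be listed in this way, and their conjecture for the family of all $t$-subsets of a set was proved by Glock, Joos, K\"uhn, and Osthus \cite{GJKO}. The same question for the blocks of a design is a main theme of the monograph of Dewar and Stevens \cite{DS}. A block of a Steiner system $S(t,k,n)$ is named by any $t$ of its points, so the natural analogue of a de Bruijn cycle has windows of length $t$. The general existence results for designs, however, have windows of length two. In this paper we (i) find cycles with windows of length $t$ in all but finitely many nontrivial $t$-designs (Theorem \ref{designs}), and (ii) give minimum degree conditions that force such cycles in arbitrary hypergraphs (Theorem \ref{mindeg}). We begin with the definitions.

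A \emph{hypergraph} $\cG=(V,E)$ consists of a finite set $V$ of vertices and a nonempty finite multiset $E$ of subsets of $V$, called edges. Copies of the same set count as different edges. We write $\rk(\cG)$ and $\crk(\cG)$ for the largest and smallest edge sizes. The \emph{degree} of $S\subseteq V$ is the number of edges containing $S$, and $\delta_t(\cG)$ is the smallest degree of a $t$-set. The \emph{$t$-shadow} $\partial_t\cG$ is the simple hypergraph on $V$ whose edges are the $t$-sets of positive degree. A \emph{$t$-$(n,k,\lambda)$ design} is a $k$-uniform hypergraph on $n$ vertices in which every $t$-set has degree $\lambda\geq1$. Its vertices and edges are called \emph{points} and \emph{blocks}, and it is a \emph{Steiner system} $S(t,k,n)$ if $\lambda=1$.

Let $t\geq2$ and $b=|E|$. A \emph{$t$-tight Euler tour} of $\cG$ is a cyclic sequence $v_1,\dots,v_b$ of vertices together with an ordering $e_1,\dots,e_b$ of $E$ such that
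\[
v_i,v_{i+1},\dots,v_{i+t-1}\text{ are distinct vertices of }e_i\qquad\text{for }i\in[b]:=\{1,\dots,b\},
\]
with subscripts read modulo $b$. The tour is \emph{spanning} if every vertex occurs in the sequence. This is the Eulerian counterpart of the $t$-tight Berge cycles of Dorbec, Gravier, and S\'ark\"ozy \cite{DGS}, and for a design we also call it a \emph{universal cycle of rank $t$}. A $2$-tight Euler tour is an Euler tour in the usual sense, and a $t$-tight tour is $r$-tight for $2\leq r\leq t$.

Much is known when $t=2$. Dewar and Stevens \cite{DS} treated cyclic triple systems, and Horan and Hurlbert \cite{HH1,HH2} constructed Eulerian Steiner triple and quadruple systems of every admissible order greater than four. \v Sajna and Wagner \cite{SW1,SW2} proved that, for $k\geq3$, a $k$-uniform hypergraph with $\delta_{k-1}\geq1$ and at least two edges is Eulerian. The starting point of our work is the theorem of Bahmanian and Shan \cite{BS}: a sufficiently large hypergraph with edge sizes in $[3,k]$ has a spanning Euler tour if $\delta_2\geq k$, or if $\delta_t\geq1$ for some $t\geq3$. Their tour has rank two however large $t$ is.

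For $t\geq3$, the general results concern $t$-uniform hypergraphs, where each window is a whole edge and all vertex degrees must be divisible by $t$ \cite{GJKO,PS,LPS}. For no $k>t\geq3$ do we know of an earlier result that provides a $t$-tight Euler tour in every large $S(t,k,n)$. Here is our main result.

\begin{theorem}\label{designs}
Let $2\leq t<k<n$. Every $t$-$(n,k,\lambda)$ design with $\lambda n\geq(30t)^{10t}$ has a $t$-tight Euler tour. If moreover the design has at least $200^tn$ blocks, then it has a spanning $t$-tight Euler tour.
\end{theorem}

\noindent The threshold does not involve $k$, so for each $t$ the first assertion omits only finitely many designs. The design is arbitrary, with no assumption of symmetry or quasirandomness. As for the second assertion, a spanning tour clearly needs at least $n$ blocks.

Our next result allows edges of different sizes, with arbitrary multiplicities. Let
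\[
\gamma(t,k)=(3000t^2k)^t.
\]

\begin{theorem}\label{mindeg}
Let $t\geq2$, and let $\cG$ be an $n$-vertex hypergraph with $\crk(\cG)>t$ and $\rk(\cG)\leq k$. Each of the following conditions implies that $\cG$ has a spanning $t$-tight Euler tour.
\begin{enumerate}[\upshape(i)]
\item $(n-t)\,\delta_t(\cG)\geq\gamma(t,k)$;
\item $\delta_{t-1}(\partial_t\cG)\geq\big(n+\gamma(t,k)\big)/2$.
\end{enumerate}
\end{theorem}

\noindent The assumption $\crk(\cG)>t$ cannot be dropped, because of the divisibility condition above. Both degree conditions are sharp in the following sense.

\begin{proposition}\label{sharp}
Fix $t\geq2$.
\begin{enumerate}[\upshape(i)]
\item There is $\varepsilon_t>0$ such that, for all large $k$, some hypergraph on at least $\varepsilon_tk^t$ vertices, with edge sizes in $[t+1,k]$ and $\delta_t\geq1$, has no $t$-tight Euler tour.
\item For all $n\geq2t+2$, some $(t+1)$-uniform $n$-vertex hypergraph $\cG$ with $\delta_{t-1}(\partial_t\cG)\geq\lfloor n/2\rfloor-t+1$ has no $t$-tight Euler tour.
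\end{enumerate}
\end{proposition}

For $t$-uniform hypergraphs satisfying the divisibility condition, it was conjectured in \cite{GJKO} that minimum codegree $(1/2+o(1))n$ forces a tight Euler tour. Piga and Sanhueza-Matamala \cite{PS} showed that the threshold for $t=3$ is in fact $(2/3+o(1))n$. By Theorem \ref{mindeg}(ii), one spare vertex in each edge brings the threshold to $n/2+O(1)$ for all fixed $t$ and $k$.

We now list some consequences for designs.

\begin{corollary}\label{steiner}
Let $t<k<n$ and $\lambda n\geq(30t)^{10t}$. A $t$-$(n,k,\lambda)$ design has a spanning universal cycle of rank $t$ if $t\geq3$ and $\lambda=1$, or if $t\geq4$ and $k\leq n-2$.
\end{corollary}

\noindent When $\lambda=1$, each window lies in exactly one block, so the vertex sequence alone names every block exactly once. Rank $t+1$ is then impossible, since two blocks share at most $t-1$ points.

A \emph{$t$-wise balanced design} of index $\lambda$ is a hypergraph, not necessarily uniform, in which every $t$-set has degree $\lambda\geq1$. The next statement is a special case of Theorem \ref{mindeg}(i).

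\begin{corollary}\label{tbd}
For $t\geq2$, every $t$-wise balanced design with block sizes in $[t+1,k]$ and at least $\gamma(t,k)+t$ points has a spanning universal cycle of rank $t$, whatever its index.
\end{corollary}

\noindent In their work on a conjecture of Dewar and Stevens \cite[Conjecture 5.6]{DS}, Bahmanian and Shan \cite[Corollary 1.7]{BS} obtained this conclusion for large designs with $t=2$ and $\lambda\geq k$, and left the range $\lambda<k$ open.

Tight tours also give Gray codes. Answering a question of R.~L.~Graham, Hor\'ak and Rosa \cite{HR} showed that the blocks of a Steiner triple system can be cyclically ordered so that consecutive blocks meet. An \emph{$s$-overlap cycle} \cite{HH2} is a cyclic ordering of the blocks, with an ordering of the points of each block, in which the last $s$ points of each block are the first $s$ points of the next.

\begin{corollary}\label{gray}
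Let $2\leq t<k<n$ and $\lambda n\geq(30t)^{10t}$. The blocks of any $t$-$(n,k,\lambda)$ design can be cyclically ordered so that consecutive blocks share at least $t-1$ points (exactly $t-1$ if $\lambda=1$). Moreover, the design has an $s$-overlap cycle for each $s\in[\lfloor t/2\rfloor]$.
\end{corollary}

\noindent For the last assertion, take the tour of Theorem \ref{designs}, begin $e_i$ with $v_i,v_{i+2},\dots,v_{i+2s-2}$, and end it with $v_{i+1},v_{i+3},\dots,v_{i+2s-1}$.

Section \ref{prelim} collects our tools. We prove Theorem \ref{mindeg} and Proposition \ref{sharp} in Section \ref{tours}, and Theorem \ref{designs} and Corollary \ref{steiner} in Section \ref{des}. The task is to choose an ordered $t$-tuple in each edge so that the resulting subgraph of a de Bruijn digraph is connected and balanced. A rounding argument balances it up to a bounded error, and we remove this error one coordinate at a time by network flows. No hypergraph decomposition theorem is used. The idea of first securing a connected structure through all ordered $(t-1)$-tuples comes from \cite{GJKO}. Reserving gadgets along a bounded-degree template is in the spirit of Montgomery's absorbers \cite{Mon}, and the use of a random middle vertex is in the spirit of Valiant's routing \cite{Val}. We have not optimized the constants, and our results say nothing about small designs.

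\section{Preliminaries}\label{prelim}
Throughout, $t\geq2$. Digraphs may have parallel arcs.

\subsection{Words and Labelings}
Let $\cG=(V,E)$ be a hypergraph. A \emph{word} is a sequence of distinct vertices, called its \emph{letters}. Let $W_j$ be the set of words of length $j$, so that $W_0$ consists of the empty word. When a word is used as a set, we mean its set of letters. For $x=x_1\dots x_t\in W_t$ and $0\leq j\leq t-1$, let
\[
\tail_j(x)=x_1\dots x_j,\qquad \head_j(x)=x_2\dots x_{j+1}.
\]
The \emph{rotation} of $x$ is $x^+=x_2\dots x_tx_1$. Note that
\begin{equation}\label{rotate}
\tail_j(x^+)=\head_j(x).
\end{equation}

A \emph{labeling} assigns to each edge $e$ a word $x^e\in W_t$ with $x^e\subseteq e$. The \emph{excess} of $u\in W_j$ is
\[
g_j(u)=|\{e:\head_j(x^e)=u\}|-|\{e:\tail_j(x^e)=u\}|.
\]
Thus $g_0=0$, and
\begin{equation}\label{fibre}
\sum\nolimits_{y\in V\setminus w}g_j(wy)=g_{j-1}(w)\qquad\text{for }j\in[t-1],\ w\in W_{j-1}.
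\end{equation}
The \emph{transition digraph} of the labeling has vertex set $W_{t-1}$ and, for each $e\in E$, an arc from $\tail_{t-1}(x^e)$ to $\head_{t-1}(x^e)$. The following observation is classical.

\begin{lemma}\label{euler}
If $g_{t-1}=0$ and all arcs of the transition digraph lie in one weak component, then $\cG$ has a $t$-tight Euler tour whose windows are the labels.
\end{lemma}
\begin{proof}
All in-degrees equal the corresponding out-degrees, so the digraph has a directed Euler circuit. List the edges as $e_1,\dots,e_b$ in the order of this circuit, and let $v_i$ be the first letter of $x^{e_i}$. Consecutive labels overlap in $t-1$ letters, so $x^{e_i}=v_i\dots v_{i+t-1}$.
\end{proof}

The next lemma is a form of a well-known connectivity property (see \cite{Jac}).

\begin{lemma}\label{constant}
Suppose that $|V|\geq t$. If a function $K$ on $W_{t-2}$ satisfies $K(u_1\dots u_{t-2})=K(u_2\dots u_{t-1})$ for all $u\in W_{t-1}$, then $K$ is constant.
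\end{lemma}
\begin{proof}
Let $r=t-2$; we may assume $r\geq1$. Suppose that $w,w'\in W_r$ differ only in position $i$, and choose a vertex $a\notin w\cup w'$. Any $r+1$ consecutive terms of the sequence $w_1\dots w_r\,a\,w_1\dots w_{i-1}$ are distinct. Hence $K(w)=K(w_{i+1}\dots w_r\,a\,w_1\dots w_{i-1})$. The right side does not involve $w_i$, so it also equals $K(w')$.

It remains to note that any word in $W_r$ can be turned into any other by changing one letter at a time. Indeed, correct the positions from left to right, and if the required letter occupies a later position, first replace it there by an unused letter.
\end{proof}

\subsection{Packing, Rounding, and Routing}
We use the Lov\'asz Local Lemma in the following form (take $x_A=2\PP(A)$ in \cite[Lemma 5.1.1]{AS}). Suppose that each event $A$ in a finite family has probability at most $1/8$, and is mutually independent of all the others except for a set of events whose probabilities sum to at most $1/4$. Then with positive probability none of the events occurs.

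Given random sets $R_1,\dots,R_q$, the \emph{load} they put on an element $\omega$ is $\sum_i\PP(\omega\in R_i)$.

\begin{lemma}\label{pack}
Let $R_1,\dots,R_q$ be independent random subsets of a finite set, each of size at most $s$. If every element has load at most $1/(8s)$, then with positive probability the sets are pairwise disjoint.
\end{lemma}
\begin{proof}
For each pair $\{i,j\}$, let $A_{ij}$ be the event that $R_i$ meets $R_j$. For each $i$,
\[
\sum\nolimits_{j\neq i}\PP(A_{ij})\leq\sum\nolimits_\omega\PP(\omega\in R_i)\sum\nolimits_{j\neq i}\PP(\omega\in R_j)\leq\frac18.
\]
The event $A_{ij}$ is mutually independent of all events that involve neither $i$ nor $j$, so the Local Lemma applies.
\end{proof}

The following rounding lemma is due in essence to Beck and Fiala \cite{BF} and to B\'ar\'any and Grinberg \cite{BG}.

\begin{lemma}\label{round}
For $i\in[q]$ and $\rho\in\mathbb Z_t$, let $\mathbf a_{i,\rho}\in\mathbb R^p$ satisfy $\|\mathbf a_{i,\rho}\|_1\leq s$, where $s>0$. There are $\rho_1,\dots,\rho_q\in\mathbb Z_t$ such that
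\[
\Big\|\sum\nolimits_i\mathbf a_{i,\rho_i}-\frac1t\sum\nolimits_{i,\rho}\mathbf a_{i,\rho}\Big\|_\infty\leq2s.
\]
\end{lemma}
\begin{proof}
We maintain weights $\xi_{i,\rho}\in[0,1]$ with $\sum_\rho\xi_{i,\rho}=1$ for each $i$, starting from $\xi_{i,\rho}=1/t$. Let $F$ be the set of pairs with $0<\xi_{i,\rho}<1$, and suppose $F\neq\varnothing$. Call a coordinate $\ell$ \emph{large} if $\sum_{(i,\rho)\in F}|\mathbf a_{i,\rho}(\ell)|>2s$. There are fewer than $|F|/2$ large coordinates. An index $i$ that occurs in $F$ occurs at least twice, so at most $|F|/2$ indices occur. Hence there is a nonzero direction, supported on $F$, that preserves all the sums $\sum_\rho\xi_{i,\rho}$ and all large coordinates of $\sum\xi_{i,\rho}\mathbf a_{i,\rho}$. Move in this direction until $F$ shrinks, and repeat until $F=\varnothing$. A coordinate does not change while it is large, and it changes by at most $2s$ in total afterwards.
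\end{proof}

Finally, we need digraphs of bounded degree that can route any bounded demand. The standard random construction of expanders provides them.

\begin{lemma}\label{route}
On any nonempty finite set $U$ there is a loopless digraph $H$, with all in-degrees and out-degrees at most $10$, having the following property. If $D$ is a positive integer and $g:U\to\mathbb Z$ satisfies $\sum_yg(y)=0$ and $|g|\leq D$, then there is a function $\varphi$ from the arcs of $H$ to $\{0,1,\dots,D\}$ whose outflow minus inflow at each $y\in U$ is $g(y)$.
\end{lemma}
\begin{proof}
Let $N=|U|$. Take independent uniformly random permutations $\pi_1,\dots,\pi_{10}$ of $U$, and let $H$ have an arc from $y$ to $\pi_i(y)$ for each pair $(i,y)$ with $\pi_i(y)\neq y$. Let $S\subseteq U$ with $1\leq s:=|S|\leq N/2$. If fewer than $s$ arcs leave $S$, then $\pi_i(y)\in S$ for some $9s$ of the pairs $(i,y)\in[10]\times S$. The probability that this happens for some $S$ is at most
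\[
\sum_{1\leq s\leq N/2}\binom Ns\binom{10s}s\Big(\frac sN\Big)^{9s}
\leq\sum_{1\leq s\leq N/2}\Big(10\ee^2\Big(\frac sN\Big)^8\Big)^s\leq\sum_{s\geq1}3^{-s}<1.
\]
Fix an outcome in which it does not happen. Equally many arcs enter and leave any set, so at least $\min\{|S|,N-|S|\}$ arcs leave each $S\subseteq U$. On the other hand, $\sum_{y\in S}g(y)\leq D\min\{|S|,N-|S|\}$. The integral max-flow min-cut theorem, with capacity $D$ on each arc, now gives $\varphi$.
\end{proof}

\section{Spanning Tight Euler Tours}\label{tours}
In subsections \ref{gadgets}--\ref{conn} we prove the following statement, from which both main theorems follow. The random sets $R_i$ are needed only for the second assertion of Theorem \ref{designs}; elsewhere we take $q=0$.

\begin{theorem}\label{general}
Let $\cG=(V,E)$ be an $n$-vertex hypergraph with edge sizes in $[t+1,k]$. Let $\lambda,d$ be positive integers with $\lambda d\geq\gamma(t,k)$, and suppose that the following holds.
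\begin{itemize}
\item[$(*)$] For any two $(t-1)$-sets $A,A'$ with $|A\cap A'|=t-2$, there are at least $d$ vertices $m\notin A\cup A'$ such that both $A\cup\{m\}$ and $A'\cup\{m\}$ have degree at least $\lambda$.
\end{itemize}
Let $R_1,\dots,R_q$ be independent random subsets of $E$, each of size at most $2t$, that put load at most $1/(32t)$ on every edge. Then the $R_i$ have an outcome in which they are pairwise disjoint and $(V,E\setminus\bigcup_iR_i)$ has a $t$-tight Euler tour containing every word of $W_{t-1}$ as a consecutive subsequence.
\end{theorem}

\subsection{Construction of Switches and Connectors}\label{gadgets}
Note that $n\geq t+1$ and $d\leq n-t$. Call a set of at most $t$ vertices \emph{heavy} if its degree is at least $\lambda$. By $(*)$, every set of at most $t-1$ vertices is heavy. For each heavy set $S$, fix a list $L(S)$ of exactly $\lambda$ edges containing $S$.

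Let $j\in[t-1]$ and $w\in W_{j-1}$. Fix a digraph $H_w$ on $V\setminus w$ as in Lemma \ref{route}. For distinct $y,z\in V\setminus w$, let
\[
M_w(y,z)=\{m\in V\setminus wyz:\ wym\text{ and }wzm\text{ are heavy}\}.
\]
If $j\leq t-2$, then $|M_w(y,z)|=n-j-1$. Together with $(*)$, this shows that $|M_w(y,z)|\geq d$ for every $j\in[t-1]$. We set
\[
D_j=16t(3000t^2)^{j-1},\qquad c_j=2tD_j,\qquad h_j=640t^2D_j.
\]
We now choose random \emph{gadgets} of two kinds, independently of each other and of the $R_i$. All choices are uniform, and each gadget belongs to a \emph{class}.

\medskip
\noindent\emph{Switches.} For each $j\in[t-1]$, each $w\in W_{j-1}$, and each arc of $H_w$, say from $y$ to $z$, we form a class of $c_j$ \emph{switches of level $j$ at $w$}. To generate one, choose a \emph{middle vertex} $m\in M_w(y,z)$, and then choose edges $e\in L(wym)$ and $f\in L(wzm)$. If $j\leq t-2$, also choose $\sigma\in[h_j]$, and call $(w,m,\sigma)$ the \emph{slot} of the switch. The \emph{resources} of the switch are its edges and its slot, if it has one.

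Each edge of the switch receives an \emph{initial} and a \emph{final} label, as follows:
\begin{align*}
&e:\ a\,w\,y\,p\longmapsto a\,w\,m\,p,\qquad f:\ a'\,w\,m\,p'\longmapsto a'\,w\,z\,p'&&\text{if }e\neq f,\\
&e:\ a\,w\,y\,p\longmapsto a\,w\,z\,p&&\text{if }e=f.
\end{align*}
Here $a,a'$ are letters and $p,p'$ are words of length $t-j-1$, fixed arbitrarily subject to each label being a word contained in its edge. This is possible because in each edge $j+1$ letters are prescribed, $t-j$ further letters are needed, and the edge has at least $t+1$ vertices.

To \emph{toggle} a switch is to replace its initial labels by its final labels. Only the letters in position $j+1$ change. Hence
\begin{equation}\label{toggle}
\parbox{0.82\textwidth}{toggling lowers $g_j(wy)$ by one, raises $g_j(wz)$ by one, and changes no other value of $g_0,\dots,g_j$.}
\end{equation}

\medskip
\noindent\emph{Connectors.} For each $w\in W_{t-2}$, fix a linear order of $V\setminus w$. For each $y\in V\setminus w$ with successor $z$ in this order, we form a class of $c_1$ \emph{connectors}. To generate one, choose $m\in V\setminus wyz$. Then choose $a\in M_w(y,m)$ and $a'\in M_w(m,z)$ independently, and then choose independently
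\[
e_1\in L(awy),\qquad e_2\in L(awm),\qquad e_3\in L(a'wm),\qquad e_4\in L(a'wz).
\]
We condition this experiment on $e_1,\dots,e_4$ being distinct. These four edges are the resources of the connector, and their initial labels are $awy$, $awm$, $a'wm$, and $a'wz$. In the transition digraph, the initial labels give the arcs
\begin{equation}\label{zigzag}
wy\longleftarrow aw\longrightarrow wm\longleftarrow a'w\longrightarrow wz.
\end{equation}

\subsection{Properties of the Gadgets}
Let $N=n-t\geq1$, which is the number of choices for $m$ in a connector. We first show that the event on which a connector is conditioned has probability at least $1/2$.

Let $i\in\{1,2\}$ and $i'\in\{3,4\}$. Given $m,a,e_1,e_2$, the event $e_{i'}=e_i$ requires $a'\in e_i$ and then one particular choice from a list. So it has probability at most $k/(\lambda d)$. For the event $e_1=e_2$, there are at most $N+1$ values of $a$, then $\lambda$ values of $e_1$, and then at most $k$ values of $m\in e_1$. Each combination occurs, with $e_2=e_1$, with probability at most $1/(Nd\lambda^2)$. Hence $\PP(e_1=e_2)\leq2k/(\lambda d)$, and the same bound holds for $\PP(e_3=e_4)$. Altogether, the four edges fail to be distinct with probability at most $8k/(\lambda d)\leq1/2$. Thus the conditioning at most doubles any probability.

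Next we bound the load on a fixed edge $e^*$. A switch of level $j$ can have $e=e^*$ only if $wym\subseteq e^*$. There are at most $k^{j+1}$ such words $wym$. For each of them, at most $10c_j$ switches at $w$ belong to arcs leaving $y$, and each of these chooses $m$ and $e=e^*$ with probability at most $1/(\lambda d)$. The same count applies to $f$. So the load from the switches is at most
\[
\sum\nolimits_{j\in[t-1]}\frac{20c_jk^{j+1}}{\lambda d}\leq\frac{40c_{t-1}k^t}{\lambda d}.
\]

A connector can use $e^*$ only if $w\subseteq e^*$, which leaves at most $k^{t-2}$ words $w$. Fix one, and consider its $N+1$ classes before the conditioning. We have $\PP(e_1=e^*)\leq k/(\lambda d)$, and this probability is zero except in the at most $k$ classes with $y\in e^*$. In every class, $\PP(e_2=e^*)\leq k^2/(N\lambda d)$. The edges $e_4$ and $e_3$ obey the corresponding bounds. So the load from the connectors is at most
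\[
2c_1k^{t-2}\cdot2\Big(k\cdot\frac k{\lambda d}+(N+1)\frac{k^2}{N\lambda d}\Big)\leq\frac{12c_1k^t}{\lambda d}.
\]
Since $c_1\leq c_{t-1}=32t^2(3000t^2)^{t-2}$, the total load on $e^*$, including that from the $R_i$, is at most
\[
\frac{52c_{t-1}k^t}{\gamma(t,k)}+\frac1{32t}=\frac{1664t^2}{(3000t^2)^2}+\frac1{32t}\leq\frac1{16t}.
\]

Finally, consider a slot $(w,m,\sigma)$ of level $j\leq t-2$. There are at most $10(n-j+1)c_j$ switches at $w$, and $n-j-1\geq2$. So the load on this slot is at most
\[
\frac{10(n-j+1)c_j}{(n-j-1)h_j}\leq\frac{20c_j}{h_j}=\frac1{16t}.
\]

Every gadget has at most $4\leq2t$ resources. By Lemma \ref{pack} with $s=2t$, we may fix an outcome in which the resource sets of the gadgets and the sets $R_i$ are all pairwise disjoint. From now on the edges of $\bigcup_iR_i$ are deleted. We have the following.
\begin{enumerate}[(a)]
\item Each remaining edge belongs to at most one gadget, and no gadget has lost an edge.
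\item If $j\leq t-2$ and $w\in W_{j-1}$, then each vertex is the middle vertex of at most $h_j$ switches at $w$.
\end{enumerate}

\subsection{Rounding}
If all gadgets kept their initial labels, the excesses could be very large. We therefore keep only about a $1/t$ fraction of each class, and use the other gadgets to compensate.

A \emph{unit} is a gadget, or a single edge that belongs to no gadget. Give each edge of the latter kind an arbitrary initial label. For $\rho\in\mathbb Z_t$, a unit is in \emph{state} $\rho$ if each of its edges carries its initial label rotated $\rho$ times. A gadget in state $0$ is \emph{active}. By (a), choosing a state for every unit determines a labeling.

To a unit in state $\rho$ we associate a vector with one coordinate for each word in $W_1\cup\dots\cup W_{t-1}$ and one coordinate for each class. The coordinate of $u\in W_j$ is the contribution of the unit's labels to $g_j(u)$. The coordinate of a class is $1$ if the unit is a gadget of that class and $\rho=0$, and is $0$ otherwise. A unit has at most four edges, so this vector has $\ell_1$-norm at most $8(t-1)+1\leq8t$.

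By \eqref{rotate}, every word coordinate averages to zero over the $t$ states of a unit. Since $2\cdot8t=D_1$, Lemma \ref{round} gives a choice of states such that
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item $|g_i(u)|\leq D_1$ for all $i\in[t-1]$ and $u\in W_i$;
\item each class of switches of level $j$ has at least $c_j/t-D_1\geq D_j$ active members;
\item each class of connectors has at least $c_1/t-D_1\geq1$ active members.
\end{enumerate}

\subsection{Removing the Excess}
We modify the labeling in stages $j=1,\dots,t-1$. Stage $j$ toggles only active switches of level $j$. We show by induction that at the start of stage $j$,
\begin{equation}\label{invariant}
g_i=0\quad\text{for }i<j,\qquad\qquad|g_i|\leq D_j\quad\text{for }j\leq i\leq t-1.
\end{equation}
For $j=1$, this is (c).

Assume \eqref{invariant}, and let $w\in W_{j-1}$. By \eqref{fibre}, the function $y\mapsto g_j(wy)$ on $V\setminus w$ has sum $g_{j-1}(w)=0$. Lemma \ref{route} gives a flow $\varphi_w$ on $H_w$, with values in $\{0,\dots,D_j\}$, whose net outflow at $y$ is $g_j(wy)$. For each arc $\alpha$ of $H_w$, toggle $\varphi_w(\alpha)$ active switches from the class of $\alpha$. They exist by (d), and by (a) they still carry their initial labels. We do this for every $w\in W_{j-1}$. By \eqref{toggle}, we then have $g_i=0$ for all $i\leq j$.

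Now suppose that $j<i\leq t-1$, and let $u\in W_i$. We must bound the change in $g_i(u)$. For $w\in W_{j-1}$ and $y\in V\setminus w$, let $E(wy)$ be the set of edges that belong to toggled switches at $w$ and have $y$ in position $j+1$ of their initial or final label. The vertex $y$ is an end of at most $20$ arcs of $H_w$. For each of these arcs, at most $D_j$ switches are toggled, and each contributes one edge to $E(wy)$. By (b), $y$ is the middle vertex of at most $h_j$ switches at $w$, and each of these contributes at most two edges. Therefore
\[
|E(wy)|\leq20D_j+2h_j.
\]
Let $x$ be the old or new label of an edge relabeled in this stage. If $\head_i(x)=u$, then the edge lies in $E(u_1\dots u_j)$. If $\tail_i(x)=u$, then it lies in $E(u_2\dots u_{j+1})$. Hence, after the stage,
\[
|g_i(u)|\leq D_j+2(20D_j+2h_j)=(41+2560t^2)D_j\leq D_{j+1}.
\]
This completes the induction. After stage $t-1$ we have $g_{t-1}=0$.

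\subsection{Connectivity}\label{conn}
Let $\Gamma$ be the transition digraph of the final labeling. The active connectors still carry their initial labels. By (e) and \eqref{zigzag}, for each $w\in W_{t-2}$ all the words $wy$ lie in a single weak component $K(w)$ of $\Gamma$, and each of them has an entering arc.

Since $g_{t-1}=0$, every $u\in W_{t-1}$ also has a leaving arc, and this arc ends at a word of the form $u_2\dots u_{t-1}y$. Thus $K(u_1\dots u_{t-2})=K(u_2\dots u_{t-1})$. By Lemma \ref{constant}, $K$ is constant, so $\Gamma$ is weakly connected. Lemma \ref{euler} gives a $t$-tight Euler tour, and this tour contains every word of $W_{t-1}$ because $\Gamma$ has no isolated vertex. This proves Theorem \ref{general}. \qed

\subsection{Proof of Theorem \ref{mindeg}}
Under (i), condition $(*)$ holds with $\lambda=\delta_t(\cG)$ and $d=n-t$. Under (ii), each $(t-1)$-set $A$ has at least $(n+\gamma(t,k))/2$ vertices $m\notin A$ for which $A\cup\{m\}$ has positive degree. Any two such sets of vertices share at least $\gamma(t,k)$ elements, so $(*)$ holds with $\lambda=1$ and $d=\gamma(t,k)$. In both cases we apply Theorem \ref{general} with $q=0$. The resulting tour contains every word of length $t-1$, so it is spanning. \qed

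\subsection{Proof of Proposition \ref{sharp}}
In a $t$-tight Euler tour, consecutive edges share at least $t-1$ vertices.

For (i), let $s=\lfloor k/t\rfloor$, and let $n$ be the largest multiple of $s$ that is less than $s^t/t^{t+3}$. For large $k$ we have $s\geq2$, $n\geq ts$, and $n\geq\varepsilon_tk^t$ for a suitable $\varepsilon_t>0$. Partition $n$ vertices into parts of size $s$, and let every union of $t$ parts be a \emph{large} edge. These edges cover all $t$-sets, and there are at most $(n/s)^t$ of them.

As \emph{small} edges, add a maximal family $P$ of $(t+1)$-sets that pairwise share at most $t-2$ vertices. Every $(t+1)$-set shares at least $t-1$ vertices with a member of $P$, so
\[
|P|\geq\frac{\binom n{t+1}}{\binom{t+1}2\binom{n-t+1}2}=\frac{\binom n{t-1}}{\binom{t+1}2^2}\geq\frac{n^{t-1}}{t^{t+3}}>\Big(\frac ns\Big)^t.
\]
Thus small edges outnumber large ones. Any cyclic ordering of the edges then has two consecutive small edges, and so there is no $t$-tight Euler tour.

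For (ii), we adapt the usual two-part construction (see \cite{GJKO}). Partition the vertices into sets $A$ and $B$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. The edges are the $(t+1)$-sets that lie in $A$ or have at least three vertices in $B$. Edges of different kinds share at most $t-2$ vertices, so there is no $t$-tight Euler tour. A $(t-1)$-set inside $A$ forms an edge of the shadow with every further vertex of $A$, and a $(t-1)$-set meeting $B$ does so with every further vertex of $B$. This gives the stated codegree. \qed

\section{Universal Cycles in Designs}\label{des}
Let $\cG=(V,E)$ be a $t$-$(n,k,\lambda)$ design with $2\leq t<k<n$ and $b$ blocks, and suppose that $\Lambda:=\lambda n\geq(30t)^{10t}$. The blocks may be too large for Theorem \ref{mindeg} to apply. In that case we restrict them to a random set of points, and later bring the other points back into the tour.

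\subsection{Shrinking the Blocks}\label{shrink}
Take the blocks through $t-2$ fixed points and delete those points. The result is a $2$-$(n-t+2,k-t+2,\lambda)$ design. By Fisher's inequality, the number of its blocks through a point is at least its block size, that is,
\[
\lambda(n-t+1)\geq(k-t+2)(k-t+1).
\]
Consequently,
\begin{equation}\label{fisher}
k\leq\sqrt\Lambda+t-1\leq2\sqrt\Lambda.
\end{equation}

Let $\mu=16t\ln\Lambda$ and $\zeta=\Lambda^{1/(2t)}\geq(30t)^5$. The function $\zeta/\ln\zeta$ is increasing in this range, and $5\ln(30t)\leq11t$, so $\zeta/\ln\zeta\geq10^6t^4$. As $\mu=32t^2\ln\zeta$, it follows that $\zeta\geq12000t^2\mu$. With \eqref{fisher}, this gives
\begin{equation}\label{room}
\frac{\lambda n}k\geq\frac{\sqrt\Lambda}2=\frac{\zeta^t}2\geq(6000t^2\mu)^t\geq\gamma(t,\lfloor2\mu\rfloor).
\end{equation}

Suppose first that $k\leq2\mu$. Since $n-t\geq n/(t+1)\geq n/k$, inequality \eqref{room} gives $\lambda(n-t)\geq\gamma(t,k)$. Theorem \ref{mindeg}(i) then yields a spanning $t$-tight Euler tour, so both assertions of Theorem \ref{designs} hold.

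Assume from now on that $k>2\mu$. Put each point in a set $X$ independently with probability $\mu/k$. By the Chernoff bounds, a binomial random variable with mean $\nu$ is less than $\nu/2$ with probability at most $\ee^{-\nu/8}$, and exceeds $2\nu$ with probability at most $\ee^{-\nu/3}$. We have $b\leq\lambda n^t\leq\Lambda^t$ and $\ee^{-\mu/8}=\Lambda^{-2t}$. So with probability at least $1-(2\Lambda^t+1)\Lambda^{-2t}>0$,
\begin{equation}\label{sample}
|X|\geq\frac{\mu n}{2k}\qquad\text{and}\qquad\frac\mu2\leq|e\cap X|\leq2\mu\quad\text{for all }e\in E.
\end{equation}

Fix such an $X$. Let $\cG_X$ be the hypergraph on $X$ with one edge $e\cap X$ for each $e\in E$. We identify each of its edges with the block that it comes from. Since $\mu/2\geq t+1$, the edge sizes of $\cG_X$ lie in $[t+1,\lfloor2\mu\rfloor]$, and $d:=|X|-t\geq n/k$. Every $t$-subset of $X$ has degree $\lambda$, and by \eqref{room},
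\begin{equation}\label{ld}
\lambda d\geq(6000t^2\mu)^t.
\end{equation}
Hence $\cG_X$ satisfies the hypotheses of Theorem \ref{general}, with $\lfloor2\mu\rfloor$ in place of $k$.

\subsection{Proof of Theorem \ref{designs}}
We continue with the case $k>2\mu$. Theorem \ref{general} with $q=0$ gives a $t$-tight Euler tour of $\cG_X$. This is also a $t$-tight Euler tour of $\cG$, which proves the first assertion.

Now suppose that $b\geq200^tn$. Independently for each $y\in V\setminus X$, choose a uniformly random word $x_1\dots x_t$ in $X$. For each of the $t+1$ subsets $T$ of $\{y,x_1,\dots,x_t\}$ of size $t$, choose independently a uniformly random block $e_T\supseteq T$. Condition on these $t+1$ blocks being distinct, and let $R_y$ be the set that they form.

Two different subsets $T,T'$ differ in some $x_i$, say $x_i\in T'\setminus T$. Before the conditioning, given $e_T$ and all letters other than $x_i$, the probability that $e_{T'}=e_T$ is at most $2\mu/(\lambda d)$. There are at most $t^2$ pairs $\{T,T'\}$, so by \eqref{ld} the blocks are distinct with probability at least $1/2$.

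Let $e^*$ be a block. By \eqref{sample}, any $j$ specified positions of the random word all lie in $e^*$ with probability at most $(|e^*\cap X|/|X|)^j\leq(4k/n)^j$. One of the sets $T$ omits $y$. The other $t$ contain $y$, and they can lie in $e^*$ for at most $k$ points $y$. So the sets $R_y$ put on $e^*$ a load of at most
\[
\frac2\lambda\bigg(n\Big(\frac{4k}n\Big)^t+tk\Big(\frac{4k}n\Big)^{t-1}\bigg)\leq\frac{2tn}\lambda\Big(\frac{4k}n\Big)^t\leq\frac{2t(4\ee)^tn}b\leq\frac1{32t}.
\]
Here we used $b=\lambda\binom nt/\binom kt\leq\lambda(\ee n/k)^t$ and $64t^2(4\ee)^t\leq(64\ee)^t\leq200^t$.

Apply Theorem \ref{general} to $\cG_X$ and the sets $R_y$. We obtain pairwise disjoint sets $R_y$ and a $t$-tight Euler tour of the remaining blocks that contains every word of length $t-1$ in $X$. Label the remaining blocks by their windows in this tour. The $t+1$ windows of length $t$ of the cyclic sequence $y,x_1,\dots,x_t$ are orderings of the sets $T$, and we use them to label the blocks $e_T\in R_y$.

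In the transition digraph of $\cG$, the labels of $R_y$ form a closed directed walk through the word $x_1\dots x_{t-1}$, which also lies on the tour. Hence all excesses $g_{t-1}$ vanish and all arcs lie in one weak component. Lemma \ref{euler} gives a $t$-tight Euler tour of $\cG$. It is spanning, since every point occurs in a label. \qed

\subsection{Proof of Corollary \ref{steiner}}
By Theorem \ref{designs}, it suffices to show that $b\geq200^tn$. If $t\geq3$ and $\lambda=1$, then $n\geq400^6$, and \eqref{fisher} gives
\[
b\geq\Big(\frac nk\Big)^t\geq\frac{n^{t/2}}{2^t}\geq n\Big(\frac{n^{1/6}}2\Big)^t\geq200^tn.
\]

Suppose that $t\geq4$ and $k\leq n-2$. Then $\cG$ is also a $4$-design, and a $4$-design with $k\leq n-2$ has at least $\binom n2$ blocks \cite{RW}. This suffices if $n\geq3\cdot200^t$. Otherwise $200^tn^2\leq9\cdot200^{3t}\leq\Lambda$, and so $b\geq\lambda=\Lambda/n\geq200^tn$. \qed

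\end{document}
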